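\documentclass[a4paper]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\newtheorem{corIntro}[thmIntro]{Corollary}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{exa}[lma]{Example}
\newtheorem{qst}[lma]{Question}

\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\rr}{rr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ca}{$C^*$-algebra}

\title{Covering dimension of Cuntz semigroups and unitizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
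\subjclass[2020]{Primary 46L05, 46L85; Secondary 54F45}
\keywords{$C^*$-algebras, Cuntz semigroups, covering dimension, stable rank}

\begin{document}

\begin{abstract}
The dimension of the Cuntz semigroup satisfies all axioms of a noncommutative dimension theory except invariance under unitization. We show that unitizing first does not repair this, which answers a question of Thiel and Vilalta. We then construct the smallest dimension theory that dominates this invariant, and show that the two differ by at most one.

They can differ only in dimension zero for \ca{s} that are stable, have stable rank one, or are separable and built from type~I and $\ZZ$-stable pieces. In particular, stable rank one forces the Cuntz semigroup to have dimension at most one, whereas a simple AH-algebra of stable rank two can have infinite dimension. We also show that the dimension depends only on the first-order theory of the algebra.
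\end{abstract}

\maketitle

\section{Introduction}

Thiel and Vilalta \cite{TV22} defined a covering dimension for the Cuntz semigroup of a \ca{} $A$. We abbreviate it by $\delta(A):=\dim(\Cu(A))$. It extends the covering dimension of compact Hausdorff spaces and is bounded by the nuclear dimension.

The main results of the sequel \cite{TV21} are that bounds on $\delta$ pass to an algebra from approximating subalgebras, and that $\delta$ satisfies the L\"owenheim-Skolem condition. As a consequence, $\delta$ satisfies five of the six axioms of a noncommutative dimension theory (see \ref{pgr:axioms}). The missing one is $\delta(\widetilde A)=\delta(A)$, where $\widetilde A$ is the minimal unitization. It is asked in \cite[Question~6.6]{TV21} whether $A\mapsto\delta(\widetilde A)$ satisfies all six axioms, that is, whether $\delta(\widetilde I)\leq\delta(A)$ for every ideal $I$ in a unital \ca{} $A$.

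Our first main result answers this question and supplies the sixth axiom at the smallest possible cost.

\begin{thmIntro}[\ref{exa:counter}, \ref{thm:least}]
\label{thmA}
The assignment $A\mapsto\delta(\widetilde A)$ is not a dimension theory. There is, however, a smallest dimension theory $d$ with $\delta\leq d$, and every \ca{} $A$ satisfies
\[
\delta(A)\leq\delta(\widetilde A)\leq d(A)\leq\delta(A)+1.
\]
\end{thmIntro}

The bound $\delta(\widetilde A)\leq\delta(A)+1$ by itself is a case of Fan's recent inequality $\delta(A)\leq\delta(I)+\delta(A/I)+1$; see \cite[Theorem~3.3]{Fan26}. The extra unit is needed when $\delta(A)=0$. The next two theorems remove it in positive dimension for large classes. They do so by computing $d$.

\begin{thmIntro}[\ref{thm:sr1}]
\label{thmB}
If $A$ has stable rank one, then $\delta(A)\leq 1$, and both $\delta(\widetilde A)$ and $d(A)$ equal the real rank of $A$.
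\end{thmIntro}

No simplicity, nuclearity or comparison is assumed. In particular, the question from \cite{TV21} has a positive answer in stable rank one.

\begin{thmIntro}[\ref{thm:series}]
\label{thmC}
Let $A$ be separable, with a composition series each of whose factors is $\ZZ$-stable or has continuous trace. Let $m$ be the supremum of the dimensions of the compact subsets of the spectra of the continuous-trace factors. Then
\[
m\leq\delta(A)\leq d(A)\leq\max\{1,m\}.
\]
For separable $A$ of type~I, both $\delta(A)$ and $d(A)$ equal the topological dimension of~$A$.
\end{thmIntro}

In \cite{TV22}, $\delta$ was computed for subhomogeneous algebras and was shown to be at most one for $\ZZ$-stable algebras. For the algebras in Theorem~\ref{thmC}, we also obtain $\delta(A)\leq\max\{1,\delta(I),\delta(A/I)\}$ in place of Fan's bound; see Corollary~\ref{cor:ext}. The corresponding maximum formula for nuclear dimension is open; see \cite{EFS26}.

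\begin{corIntro}[\ref{cor:sharp}]
\label{corD}
Assume that $A$ is stable, has stable rank one, or is as in Theorem~\ref{thmC}. If $\delta(A)\geq1$, then $\delta(\widetilde A)=d(A)=\delta(A)$.
\end{corIntro}

We have not been able to prove or disprove this for arbitrary $A$; see Question~\ref{qst:final}.

The introduction of \cite{TV22} asks which values other than $0$ and $1$ occur for simple algebras. By Theorem~\ref{thmB}, none occur in stable rank one. This hypothesis is sharp.

\begin{thmIntro}[\ref{thm:villadsen}]
There is a unital, simple AH-algebra $A$ of stable rank two with $\delta(A)=\infty$.
\end{thmIntro}

Finally, the two main theorems of \cite{TV21} admit a common strengthening.

\begin{thmIntro}[\ref{thm:ultra}]
For every $n$, the class of \ca{s} with $\delta\leq n$ is axiomatizable. In particular, every elementary submodel $B\subseteq A$ satisfies $\delta(B)=\delta(A)$.
\end{thmIntro}

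To prove Theorems~\ref{thmB} and~\ref{thmC}, we refine a cover one member at a time. Before each step, we move the boundaries of the pieces already chosen into general position. The model for this is the classical relation between partitions and coloured covers in dimension theory; compare \cite{Ost65}.

\section{Preliminaries}

We refer to \cite{APT18} for Cuntz semigroups and to \cite{Bla06} for general \ca{} theory.

\begin{pgr}
\label{pgr:basic}
\emph{Cuntz comparison.}
Ideals are closed and two-sided. We write $A^+$ for the forced unitization, so that $A^+\cong A\oplus\CC$ if $A$ is unital, and $\Her(a)$ for the hereditary subalgebra generated by $a\geq0$. We use the following standard facts.
\begin{enumerate}
\item[(O5)] If $x'\ll x\leq z$, then $x'+c\leq z\leq x+c$ for some $c$.
\item[(O6)] If $x'\ll x\leq\sum_j y_j$, then $x'\leq\sum_j t_j$ for some $t_j\leq x,y_j$.
\item[(R)] If $a\precsim b$ and $\eps>0$, there are $\sigma>0$ and $v$ with $v^*v=(a-\eps)_+$ and $vv^*\in\Her((b-\sigma)_+)$; see \cite{Ror92}.
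\end{enumerate}
If $s\leq t$ are self-adjoint, then $s_+\precsim t_+$. A positive element of a unital \ca{} is invertible if and only if it has trivial kernel in every irreducible representation.
\end{pgr}

\begin{pgr}
\emph{Covers and colourings.}
A \emph{cover} in $\Cu(A)$ is a relation $x'\ll x\leq y_1+\ldots+y_r$. An \emph{$(n+1)$-colouring} of it is a family $z_{j,k}$, for $1\leq j\leq r$ and $0\leq k\leq n$, with
\[
z_{j,k}\leq y_j,\qquad \sum_j z_{j,k}\leq x\quad\text{for each }k,\qquad x'\leq\sum_{j,k}z_{j,k}.
\]
By \cite[Lemma~3.3]{TV22}, we have $\delta(A)\leq n$ if and only if every cover has an $(n+1)$-colouring. The reader may take this as the definition of $\delta$.

It suffices to colour any cover obtained from the given one by enlarging $x'$ and shrinking $x$ and the $y_j$. Apply (R) to representatives of $x$ and $\sum_jy_j$ to get a column $(w_j)_j$, and put $a_j=w_j^*w_j$. In this way we may assume that the cover has the \emph{standard form}
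\[
x'=[(a-\eps)_+],\qquad x=[a],\qquad y_j=[a_j],\qquad a=\textstyle\sum_ja_j,
\]
with all $a_j$ in a matrix algebra over $A$.
\end{pgr}

\begin{pgr}
\label{pgr:axioms}
\emph{Dimension theories.}
A family of subalgebras \emph{approximates} $A$ if each finite subset of $A$ lies arbitrarily close to some member of the family. A \emph{dimension theory} \cite{Thi13} is an invariant $d$ with values in $\{0,1,\ldots,\infty\}$ such that:
\begin{enumerate}
\item[(D1)] $d(I)\leq d(A)$ for ideals $I\subseteq A$;
\item[(D2)] $d(A/I)\leq d(A)$ for ideals $I\subseteq A$;
\item[(D3)] $d(A\oplus B)=\max\{d(A),d(B)\}$;
\item[(D4)] $d(\widetilde A)=d(A)$;
\item[(D5)] $d(A)\leq\sup_\lambda d(A_\lambda)$ if the $A_\lambda$ approximate $A$;
\item[(D6)] each separable subalgebra of $A$ lies in a separable subalgebra $B$ with $d(B)\leq d(A)$.
\end{enumerate}
All of these except (D4) hold for $\delta$; see \cite[Paragraph~6.4]{TV21}. We also need the following results of \cite{TV22}. We have $\delta(C(X))=\dim(X)$ for compact Hausdorff $X$. Purely infinite algebras and algebras of real rank zero have $\delta=0$. A unital algebra of stable rank one with $\delta=0$ has real rank zero.
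\end{pgr}

The next result realizes a colouring by elements of the algebra.

\begin{lma}
\label{lma:witness}
Let $a,a_1,\ldots,a_r,e\in A_+$, and let $z_{j,k}\leq[a_j]$ satisfy $\sum_jz_{j,k}\leq[a]$ and $[e]\leq\sum_{j,k}z_{j,k}$. Given $\eps>0$, there are positive contractions $b_{j,k}\in\Her(a)$, pairwise orthogonal for fixed $k$, and $c_{j,k},v_{j,k}\in A$ with
\[
c_{j,k}^*c_{j,k}=b_{j,k},\quad c_{j,k}c_{j,k}^*\in\Her(a_j),\quad b_{j,k}v_{j,k}=v_{j,k},\quad \sum_{j,k}v_{j,k}^*v_{j,k}=(e-\eps)_+.
\]
\end{lma}
\begin{proof}
Write $z_{j,k}=[h_{j,k}]$ and choose $\sigma>0$ with $(e-\eps/2)_+\precsim\bigoplus_{j,k}(h_{j,k}-2\sigma)_+$. The relation $v^*v\approx vv^*$ is transitive, and it respects functional calculus and orthogonal decompositions. By (R), we have $(h_{j,k}-\sigma)_+\approx h'_{j,k}$ for elements $h'_{j,k}\in\Her(a)$ that are pairwise orthogonal for fixed $k$. Also by (R), $h'_{j,k}$ is $\approx$-equivalent to an element of $\Her(a_j)$. Thus $b_{j,k}:=\min\{1,h'_{j,k}/\sigma\}$ admits an element $c_{j,k}$ as required. Applying (R) to $(e-\eps/2)_+\precsim\bigoplus_{j,k}(h'_{j,k}-\sigma)_+$ gives the column $(v_{j,k})$.
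\end{proof}

\section{Ultraproducts}

In this section, we show that $\delta$ is determined by the first-order theory. If subalgebras $A_\lambda$ approximate $A$, then the diagonal embedding of $A$ into a suitable ultrapower factors through an ultraproduct of the $A_\lambda$. The next result therefore contains \cite[Theorem~A]{TV21}. Together with the downward L\"owenheim-Skolem theorem, it gives \cite[Theorem~B]{TV21} with equality.

\begin{thm}
\label{thm:ultra}
Assume that the diagonal embedding of $A$ into an ultrapower $A_\UU$ factors, by $*$-homomorphisms, through an ultraproduct $B$ of \ca{s} $B_i$ with $\delta(B_i)\leq n$. Then $\delta(A)\leq n$.

Consequently, the class of \ca{s} with $\delta\leq n$ is axiomatizable, and elementarily equivalent \ca{s} have the same value of $\delta$.
\end{thm}
\begin{proof}
We first show that $\delta(B)\leq n$. Take a cover in standard form. Passing to matrix algebras, assume that $a_j\in B$. Lift $a_j$ to a bounded positive family $(a_j^i)_i$ and put $a^i=\sum_ja_j^i$. Colour the cover
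\[
[(a^i-\tfrac{2\eps}{3})_+]\ll[(a^i-\tfrac\eps3)_+]\leq\sum_j[(a_j^i-\tfrac{\eps}{3r})_+]
\]
in $\Cu(B_i)$, and apply Lemma~\ref{lma:witness} with tolerance $\eps/3$. The resulting families are bounded, so they define $b_{j,k},c_{j,k},v_{j,k}\in B$. With $f(t)=\min\{1,3rt/\eps\}$, we have $f(a)b_{j,k}=b_{j,k}$ and $f(a_j)c_{j,k}=c_{j,k}$. The algebraic relations of the lemma persist, and $\sum v_{j,k}^*v_{j,k}=(a-\eps)_+$. Hence the classes $[b_{j,k}]$ colour the given cover.

Now take a cover in standard form in $\Cu(A)$, again with $a_j\in A$. Colouring in $\Cu(B)$, mapping to $A_\UU$ and using Lemma~\ref{lma:witness}, we find positive $b_{j,k}\in A_\UU$ with
\[
(a-\eps/2)_+\precsim\bigoplus_{j,k}b_{j,k},\qquad b_{j,k}\precsim a_j,\qquad\bigoplus_jb_{j,k}\precsim a.
\]
Suppose that $p\precsim q$ in a matrix algebra over $A_\UU$, and let $\sigma>0$. Then we have $\|p-w(q-\sigma')_+w^*\|<\sigma$ for some $w$ and $\sigma'>0$. Hence positive lifts satisfy $(p^i-\sigma)_+\precsim(q^i-\sigma')_+$ for $\UU$-almost all $i$. Apply this to the first relation with $\sigma=\eps/2$, and then to the other two with the resulting $\sigma'$ in place of $\sigma$. For almost all $i$, the classes $[(b^i_{j,k}-\sigma')_+]$ colour the given cover.

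Thus, the class in question is closed under ultraproducts and ultraroots. It is axiomatizable by \cite[Theorem~2.4.1]{FHL21}.
\end{proof}

\section{The smallest dimension theory above $\delta$}

In this section, we answer \cite[Question~6.6]{TV21} and construct the dimension theory $d$; see Example~\ref{exa:counter} and Theorem~\ref{thm:least}.

\begin{exa}
\label{exa:counter}
The unital algebra $A=C([0,1],\mathcal O_2)$ is purely infinite, so $\delta(A)=0$. We claim that its ideal $I=C_0((0,1],\mathcal O_2)$ satisfies $\delta(\widetilde I)\geq1$.

Since $I$ has no nonzero projections, every isometry in $\widetilde I$ is unitary. Hence $1\precsim c$ in $\widetilde I$ implies that $c$ is invertible. Take $h\in I_+$ of norm one, and suppose that the cover $[1]\ll[1]\leq[1-h]+[h]$ has a $1$-colouring. Lemma~\ref{lma:witness} gives orthogonal positive $b_1,b_2\in\widetilde I$ with $b_1\precsim1-h$, $b_2\precsim h$ and $1\precsim b_1+b_2$. Then $b_1+b_2$ is invertible and $b_2(b_1+b_2)^{-1}$ is a projection in $I$, so $b_2=0$. Thus $1\precsim 1-h$, which makes $1-h$ invertible. This is a contradiction.
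\end{exa}

\begin{pgr}
\label{pgr:rank}
\emph{Finite-dimensional quotients.}
Let $\pi\colon E\to F$ be a surjection onto a finite-dimensional \ca{}. We also write $\pi$ for its stabilization, and $\rho$ for the induced rank map $\Cu(E)\to\Cu(F)\cong\overline{\mathbb N}^m$. If $\rho(z)$ is finite, then $\rho(z')=\rho(z)$ for all sufficiently large $z'\ll z$. We call a cover \emph{tight} if $\rho(x)=\sum_j\rho(y_j)$ and this rank is finite.

Let $b\in(E\otimes\KK)_+$. Suppose that $v,w\in F\otimes\KK$ have finite rank, that $v^*v=w^*w$, and that $vv^*,ww^*\in\Her(\pi(b))$. Then $w=\pi(\exp(\ii h))v$ for some self-adjoint $h\in\Her(b)$. Indeed, unitaries of finite-dimensional algebras are exponentials, and self-adjoint elements lift. We refer to this as \emph{rotating} $v$ to $w$.
\end{pgr}

\begin{lma}
\label{lma:tight}
In the setting of \ref{pgr:rank}, the following hold.
\begin{enumerate}
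\item Every cover can be made tight by shrinking $x$ and the $y_j$.
\item If $\sum_j\rho(s_j)$ is finite and at most $\rho(t)$, then there are $s_j'\leq s_j$ with $\rho(s_j')=\rho(s_j)$ and $\sum_js_j'\leq t$.
\end{enumerate}
\end{lma}
\begin{proof}
(1) Let $x=[a]$, $y_j=[b_j]$ and $x'\ll[(a-\eps)_+]$. By (R), there is a column $w=(w_j)_j$ with $w^*w=(a-\eps)_+$ and $ww^*\in\Her(\bigoplus_jb_j)$. The rank of $\pi(w)$ is finite. After a rotation, its range is a direct sum of subspaces of the $r$ blocks. Replace $x$ by $[w^*w]$ and $y_j$ by $[w_jw_j^*]$.

(2) Let $t=[a]$, $s_j=[b_j]$ and $b=\bigoplus_jb_j$. Take $\eps>0$ below all nonzero eigenvalues of $\pi(b)$, and $w$ with $\|\pi(b-waw^*)\|<\eps$. For $e$ far out in an approximate unit of $\ker\pi$, acting diagonally, we have $\|(1-e)(b-waw^*)(1-e)\|<\eps$. Put $s_j'=[((1-e)b_j(1-e)-\eps)_+]$.
\end{proof}

The first inequality below is a case of \cite[Theorem~3.3]{Fan26}. We include the argument because it also gives the second.

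\begin{prp}
\label{prp:codim}
If $J\subseteq E$ is an ideal of finite codimension, then $\delta(E)\leq\delta(J)+1$. If $J$ is stable, then $\delta(J^+)\leq\max\{1,\delta(J)\}$.
\end{prp}
\begin{proof}
Take a tight cover with respect to $E\to E/J$. Lemma~\ref{lma:tight} gives $s_j\leq y_j$ such that $c=\sum_js_j$ satisfies $c\leq x$ and $\rho(c)=\rho(x)$. Choose $c'\ll c$ of the same rank, and $w$ with $c'+w\leq x\leq c+w$. Then $\rho(w)=0$, so $w\in\Cu(J)$. Choose $w'\ll w''\ll w$ with $x'\leq c+w'$. By (O6), we have $w''\leq\sum_jt_j$ for some $t_j\leq w,y_j$. The cover $w'\ll w''\leq\sum_jt_j$ lies in $\Cu(J)$. Colour it with $\delta(J)+1$ colours, and use the $s_j$ as one more colour.

Now let $J$ be stable and $E=J^+$. If $\rho(x)=0$, the tight cover lies in $\Cu(J)$. Otherwise, some $y_j$ has nonzero rank. Compressing a representative to a diagonal entry, we get $[1+b]\leq y_j$ for some $b\in J$ with $1+b\geq0$. There are isometries $u_l\in M(J)$ with $u_l^*bu_l\to0$. Hence every positive element of $J$ is Cuntz below $1+b$. Thus $w\leq y_j$, and $w$ alone serves as the second colour.
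\end{proof}

The next result gives (D3). For general results on Cuntz semigroups of pullbacks, see \cite{APS11}.

\begin{prp}
\label{prp:glue}
Let $J_1,J_2\subseteq E$ be ideals with $J_1\cap J_2=0$ such that $F=E/(J_1+J_2)$ is finite-dimensional. Then $\delta(E)\leq\max\{\delta(E/J_1),\delta(E/J_2)\}$.
\end{prp}
\begin{proof}
The algebra $E$ is the pullback of $E_1=E/J_1$ and $E_2=E/J_2$ over $F$. We begin with two observations.

First, classes in $\Cu(E_1)$ and $\Cu(E_2)$ of the same finite rank come from a common class in $\Cu(E)$. Indeed, by functional calculus they have representatives whose images in $F\otimes\KK$ are projections of equal rank. These are conjugate by an exponential, which lifts.

Second, $a\precsim b$ holds in $E\otimes\KK$ if the images satisfy $a_l\precsim b_l$ in $E_l\otimes\KK$ for $l=1,2$. Indeed, take $v_l$ with $v_l^*v_l=(a_l-\eps)_+$ and $v_lv_l^*\in\Her(b_l)$. After rotating, $v_1$ and $v_2$ agree in $F\otimes\KK$. Then $v=(v_1,v_2)$ satisfies $v^*v=(a-\eps)_+$ and $vv^*\in\Her(b)$.

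Let $n$ be the stated maximum, and take a tight cover in $\Cu(E)$. By the two observations, it suffices to find in each $\Cu(E_l)$ an $(n+1)$-colouring with $\rho(z_{j,k})=\rho(y_j)$ for all $j,k$. Start with any colouring such that $x'\ll\sum z_{j,k}$. Choose $z'_{j,k}\ll z_{j,k}$ of the same rank with $x'\leq\sum z'_{j,k}$. Fix $k$. By (O5), there are $s_j$ and $t$ with
\[
z'_{j,k}+s_j\leq y_j\leq z_{j,k}+s_j,\qquad\sum_jz'_{j,k}+t\leq x\leq\sum_jz_{j,k}+t.
\]
Tightness gives $\rho(t)=\sum_j\rho(s_j)$. Take $s_j'$ from Lemma~\ref{lma:tight}(2), and replace $z_{j,k}$ by $z'_{j,k}+s_j'$.
\end{proof}

\begin{dfn}
Put $\delta_0=\delta$, and set
\[
\delta_{k+1}(A)=\sup\{\delta_k(I^+): I\text{ an ideal of }A\},\qquad d(A)=\sup_k\delta_k(A).
\]
We say that $E$ is \emph{derived} from $A$ if it is obtained from $A$ in finitely many steps, each of which replaces an algebra by the forced unitization of one of its ideals. Thus, $d(A)$ is the supremum of $\delta(E)$ over all $E$ derived from $A$.
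\end{dfn}

\begin{lma}
\label{lma:deltak}
Each $\delta_k$ satisfies \textup{(D1), (D2), (D5)} and \textup{(D6)}.
\end{lma}
\begin{proof}
We use induction on $k$, so assume the statement for $\delta_k$. For $\delta_{k+1}$, axiom (D1) is immediate, and (D2) holds because $(I/J)^+$ is a quotient of $I^+$. Suppose that the $A_\lambda$ approximate $A$. Since $A_\lambda/(I\cap A_\lambda)\to A/I$ is isometric, the algebras $(I\cap A_\lambda)^+$ approximate $I^+$. This gives (D5).

For (D6), we use a closure argument of the kind in \cite[II.8.5]{Bla06}. Given a separable $B_0\subseteq A$, we construct separable subalgebras $B_0\subseteq B_1\subseteq\ldots$ as follows. Let $P_m$ consist of the elements $(b-\eta)_+$, where $b$ runs through a countable dense set of positive contractions in $B_m$ and $\eta>0$ is rational. For $a\in P_m$, let $I_a$ be the ideal of $A$ generated by $a$. Applying (D6) for $\delta_k$ to $I_a^+$, we find a separable $D_{m,a}$ with
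\[
B_m\cap I_a\subseteq D_{m,a}\subseteq I_a,\qquad\delta_k(D_{m,a}^+)\leq\delta_k(I_a^+)\leq\delta_{k+1}(A).
\]
Choose $B_{m+1}$ so that each $D_{m,a}$ lies in the ideal of $B_{m+1}$ generated by $a$. Let $B$ be the closure of $\bigcup_mB_m$.

Let $L$ be an ideal of $B$. We claim that the subalgebras $D_{m,a}\subseteq L$ with $a\in P_m\cap L$ approximate $L$. Since $\bigcup_m(L\cap B_m)$ is dense in $L$, it suffices to consider $l_1,\ldots,l_s\in L\cap B_m$. Choose a positive contraction $c\in L\cap B_m$ with $cl_j$ close to $l_j$. For small $\eta$, choose $a=(b-\eta)_+\in P_m$ with $\|b-c\|<\eta$. Then $a\precsim c$, so $a\in L$, and $al_j\in D_{m,a}$ is close to $l_j$. This proves the claim. By (D5), we get $\delta_k(L^+)\leq\delta_{k+1}(A)$. Hence $\delta_{k+1}(B)\leq\delta_{k+1}(A)$.
\end{proof}

\begin{thm}
\label{thm:least}
The invariant $d$ is the smallest dimension theory with $\delta\leq d$. It satisfies $\delta(A)\leq\delta(\widetilde A)\leq d(A)\leq\delta(A)+1$ for every $A$.
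\end{thm}
\begin{proof}
Axioms (D1), (D2) and (D5) follow from Lemma~\ref{lma:deltak}. Since
\[
\delta_k(A)\leq\delta_k(A^+)\leq\delta_{k+1}(A),
\]
we have $d(A^+)=d(A)$, which gives (D4). For (D6), choose an increasing sequence of separable subalgebras $B_m$ containing the given one, with $\delta_m(B_m)\leq d(A)$. By (D5) for each $\delta_k$, the closure $B$ of their union satisfies $d(B)\leq d(A)$.

For (D3), we claim that each $E$ derived from $A\oplus B$ has ideals $J_1,J_2$ as in Proposition~\ref{prp:glue}, with $d(E/J_2)\leq d(A)$ and $d(E/J_1)\leq d(B)$. This is clear for $A\oplus B$. It passes from $E$ to $I^+$ by using $I\cap J_1$ and $I\cap J_2$, together with (D1) and the invariance of $d$ under forced unitization. Proposition~\ref{prp:glue} now gives $\delta(E)\leq\max\{d(A),d(B)\}$. The reverse inequality in (D3) follows from (D1).

Let $d'\geq\delta$ be a dimension theory. By induction, using (D1) and (D4) for $d'$, each $E$ derived from $A$ has the form $E_0\oplus\CC^m$ with $d'(E_0)\leq d'(A)$. Thus $\delta(E)=\delta(E_0)\leq d'(A)$, and so $d\leq d'$.

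Again by induction, each $E$ derived from $A$ contains an ideal of $A$ as an ideal of finite codimension. Proposition~\ref{prp:codim} gives $d(A)\leq\delta(A)+1$. The other inequalities follow from (D1) for $\delta$ and (D4) for $d$.
\end{proof}

\begin{cor}
\label{cor:stable}
If $A$ is stable, then $d(A)\leq\max\{1,\delta(A)\}$.
\end{cor}
\begin{proof}
Every ideal $J\subseteq A$ is stable, and so has no nonzero unital quotient. Hence every proper ideal of $J^+$ lies in $J$. It follows that each algebra derived from $A$ in at least one step has the form $J^+\oplus\CC^m$. Apply Proposition~\ref{prp:codim}.
\end{proof}

\section{Stable rank one}

In this section, we prove Theorem~\ref{thmB}. The main step is a general position statement for the kernels of two self-adjoint elements; see Lemma~\ref{lma:transversal}. It uses the theorem of Graves \cite{Gra50}: if a $C^1$ map between real Banach spaces has surjective derivative at $0$, then it maps every neighbourhood of $0$ onto a neighbourhood of its value at $0$.

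\begin{lma}
\label{lma:transversal}
Let $C$ be a unital \ca{} of stable rank one, let $b\in C_+$, and let $H_1,H_2\in C$ be self-adjoint. Assume that $g(H_1),g(H_2)\precsim b$ for some continuous $g\geq0$ with $g(0)>0$. Then there are self-adjoint $K_1,K_2$ arbitrarily close to $H_1,H_2$, and a continuous $\gamma\geq0$ with $\gamma(0)>0$, such that $\gamma(K_1)\oplus\gamma(K_2)\precsim b$.
\end{lma}
\begin{proof}
By (R), there are a positive contraction $e\sim b$, a continuous function $\varphi$ equal to $1$ near $0$, and $w_1,w_2\in C$ with $w_p^*w_p=\varphi(H_p)$ and $ew_p=w_p$. Put
\[
T=\begin{pmatrix}H_1&0&w_1^*\\0&H_2&\ii w_2^*\\w_1&w_2&1-e\end{pmatrix}.
\]
Let $V\subseteq M_3(C)$ be the closed real subspace of matrices
\[
\begin{pmatrix}D_1&0&*\\0&D_2&*\\ \lambda_1&\lambda_2&*\end{pmatrix},\qquad D_p=D_p^*,\quad\lambda_p\in\overline{eC}.
\]

\textbf{Claim.} \emph{The real subspace $W=M_3(C)T+TM_3(C)+V$ equals $M_3(C)$.}

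Let $E_{pq}$ denote the matrix units, and let $p,q\in\{1,2\}$ from now on. The third column is free in $V$. For $c\in C$, we have $T((1-e)cE_{3q})=(1-e)^2cE_{3q}$ and $(2e-e^2)cE_{3q}\in V$. Hence $W$ contains every matrix that vanishes on the upper left $2\times2$ block, and we may compute in this block.

The products $(cE_{pq})T$ and $T(cE_{pq})$ show that $cH_qE_{pq}$ and $H_pcE_{pq}$ lie in $W$. The element $1-w_p^*w_p$ is $H_p$ times a continuous function of $H_p$. Hence $cE_{pq}$ is congruent modulo $W$ to $\langle w_pcw_q^*\rangle_{pq}$, where $\langle s\rangle_{pq}:=w_p^*sw_qE_{pq}$. The products $(w_p^*sE_{p3})T$ and $T(sw_qE_{3q})$ give
\[
\langle s\rangle_{p1}+\langle s\rangle_{p2}\in W,\qquad\langle s\rangle_{1q}+\langle\ii s\rangle_{2q}\in W.
\]
Thus, modulo $W$,
\[
\langle s\rangle_{12}\equiv-\langle s\rangle_{11},\qquad\langle s\rangle_{21}\equiv\langle\ii s\rangle_{11},\qquad\langle s\rangle_{22}\equiv-\langle\ii s\rangle_{11}.
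\]
For self-adjoint $s$, both $\langle s\rangle_{11}$ and $\langle s\rangle_{22}$ lie in $V$. So $\langle s\rangle_{11}\in W$ for all $s\in C$, and the claim follows.

Consider the map $(P,Q,S)\mapsto(1+P)(T+S)(1+Q)$ on $M_3(C)\times M_3(C)\times V$. Its derivative at $0$ has range $W$. Invertible elements are dense in $M_3(C)$, so the theorem of Graves gives arbitrarily small $S\in V$ such that $T+S$ is invertible. Let $K_1,K_2$ be the first two diagonal entries of $T+S$, put $K=K_1\oplus K_2$, and let $\mu=(\mu_1,\mu_2)$ consist of the first two entries of the last row. The first two columns are left invertible, so $K^2+\mu^*\mu\geq\kappa$ for some $\kappa>0$. As $\mu_p\in\overline{eC}$, we get
\[
(\kappa-K^2)_+\precsim\mu^*\mu\sim\mu\mu^*\precsim e.
\]
Take $\gamma(t)=(\kappa-t^2)_+$.
\end{proof}

\begin{pgr}
\label{pgr:gaps}
\emph{Gaps.}
Let $A$ have stable rank one. Then $\Cu(A)$ is weakly cancellative, that is, $x+z\ll y+z$ implies $x\ll y$; see \cite[Theorem~4.3]{RW10}. Applying this to each $a'\ll a$, we obtain:
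\begin{equation}
\label{eq:cancel}
\text{if } s'\ll s\text{ and } s+a\leq s'+b,\text{ then } a\leq b.
\end{equation}
A \emph{gap} is a pair $(a',a)$ with $a'\ll a$. It has \emph{width at most $u$} if $a\leq a'+u$. A \emph{subgap} is a gap $(f',f)$ with $a'\leq f'$ and $f\leq a$. Gaps are added coordinatewise, and bounds on the width pass to subgaps.

Let $(a',a)$ have width at most $u$. Choose $h$ and $\eps>0$ with $[h]=a$ and $a'\leq[(h-3\eps)_+]$. Put $H=h-2\eps\in(A\otimes\KK)^+$ and $g(t)=(\eps-|t|)_+$. Then $a'+[g(H)]\leq[(h-\eps)_+]\ll a$, so $[g(H)]\leq u$ by weak cancellation. If $K$ is self-adjoint with $\|K-H\|<\eps/2$, and if $0<\eta<\eps/2$, then
\begin{equation}
\label{eq:subgap}
\big([(K-\eta)_+],\,[(K+\eta)_+]\big)
\end{equation}
is a subgap of $(a',a)$. Its width is at most $[\gamma(K)]$ for any continuous $\gamma\geq0$ that is positive on $[-\eta,\eta]$ and satisfies $\gamma(K)\in A\otimes\KK$.
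\end{pgr}

\begin{lma}
\label{lma:gaps}
Let $A$ have stable rank one. If gaps $(a_1',a_1),\ldots,(a_m',a_m)$ each have width at most $u$, then they have subgaps whose sum has width at most $u$.
\end{lma}
\begin{proof}
For $m=2$, take $H_1,H_2$ as in \ref{pgr:gaps}, with a common $\eps$. Apply Lemma~\ref{lma:transversal} in $(A\otimes\KK)^+$ with $[b]=u$, and use the subgaps \eqref{eq:subgap} for small $\eta$.

Let $m>2$. Applying the case of two gaps repeatedly and passing to subgaps, we may assume that
\[
a_1+a_j\leq a_1'+a_j'+u\qquad(j=2,\ldots,m).
\]
Take $H$ and $g$ for the first gap, and put $s=[g(H)]$ and $s'=[(g(H)-\eps/2)_+]$. Then $s'\ll s\leq u$ and $a_1'+s\ll a_1$. By \eqref{eq:subgap} with $K=H$, the first gap has a subgap of width at most $s'$. Choose $v$ with $s'+v\leq u\leq s+v$. Then $a_1+a_j\leq(a_1'+s)+a_j'+v$, so $a_j\leq a_j'+v$ by \eqref{eq:cancel}. By induction, the last $m-1$ gaps have subgaps whose sum has width at most $v$. The total width is then at most $s'+v\leq u$.
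\end{proof}

\begin{thm}
\label{thm:sr1}
If $A$ has stable rank one, then $\delta(A)\leq1$ and $\delta(\widetilde A)=d(A)=\rr(A)$.
\end{thm}
\begin{proof}
The separable subalgebras of stable rank one approximate $A$; see \cite[II.8.5]{Bla06}. By (D5), we may therefore prove the first statement for separable $A$. Then $\Cu(A)$ has binary infima, and addition distributes over them; see \cite[Theorem~3.8]{APRT22}.

Given a cover, choose $x'=x_r\ll\ldots\ll x_1\ll x_0=x$. By induction on $i$, we find $z_{j,k}\leq y_j$, for $j\leq i$ and $k=0,1$, with
\[
\sum_{j\leq i}z_{j,k}\leq x,\qquad x_i\leq\sum_{j\leq i}(z_{j,0}+z_{j,1})+\sum_{j>i}y_j.
\]
The case $i=0$ is trivial, and the case $i=r$ gives a $2$-colouring.

Assume the statement for some $i<r$. Put $y=y_{i+1}$ and $Y=\sum_{j>i+1}y_j$. Choose $z'_{j,k}\ll z''_{j,k}\ll z_{j,k}$ with $x_{i+1}\leq\sum z'_{j,k}+y+Y$, and choose $u\ll x$ above all $z''_{j,k}$. Lemma~\ref{lma:gaps} gives subgaps $(f'_{j,k},f_{j,k})$ of the gaps $(z'_{j,k},z''_{j,k})$ such that $c_k'=\sum_jf'_{j,k}$ and $c_k=\sum_jf_{j,k}$ satisfy
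\[
c_0+c_1\leq c_0'+c_1'+u.
\]
Choose $t_k$ with $c_k'+t_k\leq x\leq c_k+t_k$. Then $x+x\leq u+c_0'+c_1'+t_0+t_1$. By \eqref{eq:cancel}, we get $x\leq c_0'+c_1'+t_0+t_1$.

With $D=c_0'+c_1'+Y$, we now have both $x_{i+1}\leq D+y$ and $x_{i+1}\leq D+t_0+t_1$. Hence
\begin{align*}
x_{i+1}&\leq(D+2y)\wedge(D+y+t_1)\wedge(D+t_0+y)\wedge(D+t_0+t_1)\\
&=D+(y\wedge t_0)+(y\wedge t_1).
\end{align*}
The elements $f'_{j,k}$ for $j\leq i$, together with $z_{i+1,k}=y\wedge t_k$, complete the induction. Thus $\delta(A)\leq1$.

Stable rank one and real rank zero both pass to derived algebras. So $d(A)\leq1$, and $d(A)=0$ if $\rr(A)=0$. Otherwise $\rr(A)=1$ by \cite[Proposition~1.2]{BP91}, and $\delta(\widetilde A)\neq0$ by \ref{pgr:axioms}.
\end{proof}

\section{Composition series}

In this section, we prove Theorem~\ref{thmC}. We use a block-diagonal version of the real rank of Brown and Pedersen \cite{BP91}. It bounds $\delta$ (Proposition~\ref{prp:PnDim}), and it can be verified one composition factor at a time (Lemma~\ref{lma:relative}). For the ordinary real rank of CCR algebras, compare \cite{Bro16}.

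\begin{dfn}
\label{dfn:Pn}
A \ca{} $B$ has \emph{property $(P_n)$} if the following holds. Let $H_{j,k}\subseteq B$, for $1\leq j\leq r$ and $0\leq k\leq n$, be hereditary subalgebras that are pairwise orthogonal for fixed $k$, and put $H_k=\bigoplus_jH_{j,k}$. Then the tuples for which $\sum_k(1-c_k)^2$ is invertible in $B^+$ are dense among all tuples $(c_0,\ldots,c_n)$ of self-adjoint elements $c_k\in H_k$.
\end{dfn}

\begin{prp}
\label{prp:PnDim}
If every hereditary subalgebra of $A\otimes\KK$ has $(P_n)$, then $\delta(A)\leq n$.
\end{prp}
\begin{proof}
Take a cover in standard form. Put $B=\Her(a)$ and
\[
R_i=(\eps-a)_++\sum_{j>i}a_j\in B^+.
\]
By induction on $i$, we find positive $b_{j,k}\in B$, for $j\leq i$ and $0\leq k\leq n$, such that $b_{j,k}\precsim a_j$, the $b_{j,k}$ are pairwise orthogonal for fixed $k$, and $\sum b_{j,k}+R_i$ is invertible. For $i=0$, this holds because $R_0\geq\eps$. For $i=r$, compressing by $(a-\eps)_+$ gives $(a-\eps)_+\precsim\sum b_{j,k}$, so the classes $[b_{j,k}]$ form a colouring.

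Assume the statement for some $i<r$. For large $N$, the element $\sum(Nb_{j,k}-1)_++R_i$ is invertible. By $(P_n)$, there are self-adjoint $c_{j,k}\in\Her(b_{j,k})$ close to $Nb_{j,k}$ such that, with $c_k=\sum_jc_{j,k}$ and $p_{j,k}=(c_{j,k}-1)_+$, both
\[
\sum_{j\leq i,\,k}p_{j,k}+R_i\qquad\text{and}\qquad T=\sum_k|1-c_k|
\]
are invertible. The element $q_k=(1-c_k)_+$ is orthogonal to each $p_{j,k}$, and we have $|1-c_k|=q_k+\sum_jp_{j,k}$. Put
\[
p_{i+1,k}=q_kT^{-1}a_{i+1}T^{-1}q_k\in B.
\]
This element is Cuntz below $a_{i+1}$, and it is orthogonal to $p_{j,k}$ for $j\leq i$.

In some representation, let $\xi$ be a vector killed by $R_{i+1}$ and by all $p_{j,k}$ with $j\leq i+1$. Then $T\xi=\sum_kq_k\xi$, so
\[
a_{i+1}^{1/2}\xi=\sum_ka_{i+1}^{1/2}T^{-1}q_k\xi=0.
\]
Thus $R_i\xi=0$, and therefore $\xi=0$. Hence the $p_{j,k}$ complete the induction.
\end{proof}

\begin{lma}
\label{lma:relative}
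Let $B$ be separable, let $H_k$ and $c_k$ be as in Definition~\ref{dfn:Pn}, and let $J\subseteq B$ be an ideal such that $\sum_k(1-c_k)^2$ is invertible modulo $J$. Assume one of the following:
\begin{enumerate}
\item[(a)] $J$ has continuous trace, and the compact subsets of its spectrum have dimension at most $n$;
\item[(b)] $J$ is $\ZZ$-stable and $n\geq1$.
\end{enumerate}
Then there are self-adjoint $c_k'\in H_k$ arbitrarily close to $c_k$ such that $\sum_k(1-c_k')^2$ is invertible.
\end{lma}
\begin{proof}
Choose $\kappa>0$ and $b\in J_+$ with $\sum_k(1-c_k)^2+b\geq2\kappa$. Take $\eta>0$ so small that $\sum_k(1-c_k')^2+b\geq\kappa$ whenever the $c_k'$ are self-adjoint and $\|c_k'-c_k\|\leq\eta$. Then, for every representation $\pi$ and unit vector $\xi$,
\begin{equation}
\label{eq:kernel}
\pi(1-c_k')\xi=0\text{ for all }k\quad\Longrightarrow\quad\|\pi(b)\xi\|\geq\kappa.
\end{equation}
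We will choose the $c_k'$ so that no irreducible representation has such a common kernel vector.

(a) Let $U$ be the spectrum of $J$, and extend the representations $\pi_u$, for $u\in U$, to $B^+$. They act on separable Hilbert spaces. Put $g_k=\sum_jg_{j,k}$, where $g_{j,k}$ is a strictly positive contraction in $H_{j,k}\cap J$. Since $\pi_u(J)$ is nondegenerate, $\pi_u(g_k)$ is injective on the essential subspace of $\pi_u(H_k)$.

For $t\in[0,\eta]$, put $G_{k,t}=1-c_k-tg_k$. The kernel of $\pi_u(G_{k,t})$ lies in that essential subspace. Kernel vectors $\xi,\xi'$ for distinct parameters $t,t'$ satisfy $\langle\pi_u(g_k)\xi,\xi'\rangle=0$. By separability, $\pi_u(G_{k,t})$ is therefore injective for all but countably many $t$. Fix $\tau(u)\in[0,\eta]$ such that $\pi_u(G_{k,\tau(u)})$ is injective for every $k$.

Write $G=G_{k,\tau(u)}$. Since $\pi_u(b)$ is compact, the element
\[
b-b(G^2+\lambda)^{-1}G^2=\lambda b(G^2+\lambda)^{-1}\in J
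\]
has norm less than $\kappa$ at $u$ for small $\lambda>0$. Norms are continuous on $U$. So $u$ has an open neighbourhood $O_u$ such that, for every $k$ and $u'\in O_u$, each unit vector $\xi$ in the kernel of $\pi_{u'}(G_{k,\tau(u)})$ satisfies $\|\pi_{u'}(b)\xi\|<\kappa$.

The set $K=\{u:\|\pi_u(b)\|\geq\kappa\}$ is compact, so $\dim K\leq n$. By \cite{Ost65}, it is covered by finitely many compact sets $K_{i,k}\subseteq O_{u_{i,k}}$, with $0\leq k\leq n$, that are pairwise disjoint for fixed $k$. Choose continuous functions $t_k\colon U\to[0,\eta]$ equal to $\tau(u_{i,k})$ on $K_{i,k}$. They are central multipliers of $J$, and we put $c_k'=c_k+t_kg_k\in H_k$. By \eqref{eq:kernel}, an irreducible representation with a common kernel vector is some $\pi_u$ with $u\in K$. Then $u$ lies in some $K_{i,k}$, and the defining property of $O_{u_{i,k}}$ contradicts \eqref{eq:kernel}.

(b) We perturb only $c_0$ and $c_1$. Let $X$ be a compact interval containing $0$, $1$ and the spectra of $c_0$ and $c_1$. Choose nonzero orthogonal $e_0,e_1\in\ZZ_+$, and a self-adjoint contraction $s\in\ZZ$ whose spectral measure for the trace has no atoms. Choose a continuous $\chi\colon X\to[0,\eta]$ with $\chi(0)=0<\chi(1)$, and define $\Gamma\in C(X,\ZZ)$ by
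\[
\Gamma(t)=1-t-\chi(t)s.
\]
For no $t$ does the spectral measure of $\Gamma(t)$ have an atom at $0$. By compactness and strict comparison in $\ZZ$, there is a continuous $f\geq0$ with $f(0)=1$ and $f(\Gamma(t))\precsim e_0,e_1$ for all $t$.

In $C(X,\ZZ)$, Cuntz comparison is decided pointwise \cite{APS11}, and the stable rank is one \cite{ABPP14}. By \cite[Proposition~2.4]{Ror92}, there are unitaries $u_k\in C(X,\ZZ)$ with $u_k(f(\Gamma)-\frac12)_+u_k^*\in\Her(1\otimes e_k)$ for $k=0,1$. Put $\Delta_k=\chi u_ksu_k^*$. Then, in any unital representation of $C(X,\ZZ)$:
\begin{equation}
\label{eq:thin}
\text{the kernel of }1-t-\Delta_k(t)\text{ lies in the closed range of }1\otimes e_k.
\end{equation}

Next, we bring $\ZZ$ into an ultrapower $B_\UU$, as in the treatment of extensions in \cite{TW07}. Let $(g_m)_m$ be an approximate unit of $J$ that is quasicentral in $B$. There are unital $*$-homomorphisms $\theta_l\colon\ZZ\to M(J)$ that asymptotically commute with $J$. If $l(m)$ grows fast enough, then $\psi(z)=[g_m\theta_{l(m)}(z)]_m$ defines a contractive order zero map $\psi\colon\ZZ\to B_\UU\cap B'$. The element $g=\psi(1)$ satisfies $gb=b$ and $\psi(z)\psi(z')=g\psi(zz')$.

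For self-adjoint $c\in B$ with spectrum in $X$, the rule $h\otimes z\mapsto h(c)\psi(z)$ extends to a completely positive contraction $C_0(X\setminus\{0\},\ZZ)\to B_\UU$. We denote it by $\Delta\mapsto\Delta(c)$. Put $c_k'=c_k+\Delta_k(c_k)$ for $k=0,1$, and $c_k'=c_k$ for the other $k$. Writing $c_k=\sum_jc_{j,k}$, we have $\Delta_k(c_k)=\sum_j\Delta_k(c_{j,k})$. This element lies in $(H_k)_\UU$ and has norm at most $\eta$.

Let $\pi$ be an irreducible representation of $C^*(B^+,\psi(\ZZ))$. Since $g$ is central in this algebra, $\pi(g)$ is a scalar. If $\pi(g)\neq1$, then $\pi(b)=0$, and \eqref{eq:kernel} excludes a common kernel vector. If $\pi(g)=1$, then $\pi\circ\psi$ is a unital representation of $\ZZ$ commuting with $\pi(B)$. By \eqref{eq:thin}, the kernels of $\pi(1-c_0')$ and $\pi(1-c_1')$ are then orthogonal. Thus $\sum_k(1-c_k')^2$ is invertible in $(B^+)_\UU$. Lift the perturbations to self-adjoint sequences in $H_k$ of norm at most $\eta$, and take a suitable term.
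\end{proof}

\begin{thm}
\label{thm:series}
Let $A$ be separable, with a composition series each of whose factors is $\ZZ$-stable or has continuous trace. Let $m$ be the supremum of the dimensions of the compact subsets of the spectra of the continuous-trace factors, with $m=0$ if there are none. Then
\[
m\leq\delta(A)\leq d(A)\leq\max\{1,m\}.
\]
If all factors have continuous trace, then $\delta(A)=d(A)=m$.
\end{thm}
\begin{proof}
Each point in the spectrum of a continuous-trace factor has a compact neighbourhood $K$ such that the corresponding quotient is stably isomorphic to $C(K)$. By (D1) and (D2), we have $\dim K\leq\delta(A)$. The sum theorem for closed sets gives $m\leq\delta(A)$.

For the upper bounds, fix $n$. Let $\mathcal C$ be the class of separable algebras with a composition series whose factors each satisfy (a) or (b) of Lemma~\ref{lma:relative}. This class is closed under stabilization, forced unitization and hereditary subalgebras; for $\ZZ$-stability, see \cite[Section~3]{TW07}. If all members of $\mathcal C$ have $(P_n)$, then Proposition~\ref{prp:PnDim} gives $\delta\leq n$, and hence $d\leq n$, on $\mathcal C$.

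So let $B\in\mathcal C$, with series $(J_\alpha)_\alpha$. Fix $H_k$ and $c_k$ as in Definition~\ref{dfn:Pn}, and fix $\eps>0$. Let $\alpha$ be minimal such that, for some self-adjoint $c_k'\in H_k$ with $\|c_k'-c_k\|<\eps$, the element $\sum_k(1-c_k')^2$ is invertible modulo $J_\alpha$. Such ordinals exist, since invertibility modulo $B$ is automatic.

Invertibility modulo the closure of an increasing union of ideals implies invertibility modulo one of them. So $\alpha$ is not a nonzero limit ordinal. If $\alpha=\beta+1$, apply Lemma~\ref{lma:relative} to the ideal $J_\alpha/J_\beta$ of $B/J_\beta$, and lift the small perturbations to the $H_k$. This contradicts minimality. Thus $\alpha=0$, as required.
\end{proof}

A type~I algebra has a composition series with continuous-trace factors, and then $m$ is its topological dimension in the sense of \cite{BP09}. This completes the proof of Theorem~\ref{thmC}.

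\begin{cor}
\label{cor:ext}
If $A$ is as in Theorem~\ref{thm:series} and $I\subseteq A$ is an ideal, then $\delta(A)\leq\max\{1,\delta(I),\delta(A/I)\}$.
\end{cor}
\begin{proof}
The algebras $I$ and $A/I$ inherit composition series of the same kind. Concatenate them, and apply Theorem~\ref{thm:series} to $I$, $A/I$ and $A$.
\end{proof}

\begin{cor}
\label{cor:sharp}
Assume that $A$ is stable, has stable rank one, or is as in Theorem~\ref{thm:series}. Then $d(A)\leq\max\{1,\delta(A)\}$. In particular, $\delta(\widetilde A)=d(A)=\delta(A)$ if $\delta(A)\geq1$.
\end{cor}
\begin{proof}
Combine Corollary~\ref{cor:stable} with Theorems~\ref{thm:least}, \ref{thm:sr1} and~\ref{thm:series}.
\end{proof}

\section{A simple algebra of infinite dimension}

In this section, we show that Theorem~\ref{thm:sr1} fails in stable rank two. The construction and the use of Euler classes are due to Villadsen \cite{Vil99}. Our contribution is the obstruction to colourings.

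\begin{pgr}
Let $X_0$ be a point, with trivial line bundle $V_0$. Put $X_{i+1}=X_i\times\CC P^{2^i}$, and let $L_i$ be the tautological line bundle over the new factor. We omit pullbacks from the notation. Choose $\omega_l\in X_l$ such that, for every $i$, the images of the points $\omega_l$ with $l\geq i$ are dense in $X_i$. Put
\[
V_{i+1}=V_i\oplus(V_i|_{\omega_i}\otimes L_i),
\]
and let $A_i$ be the algebra of sections of $\operatorname{End}(V_i)$. Let $A$ be the inductive limit along the maps $f\mapsto f\oplus(f(\omega_i)\otimes1)$.

Every nonzero element of $A_i$ becomes nowhere zero at a later stage, so $A$ is simple. The bundle $V_i$ has rank $2^i$, and $\dim X_i<2^{i+1}$. By \cite{Nis87}, each $A_i$ has stable rank at most two, and hence so does $A$.
\end{pgr}

\begin{thm}
\label{thm:villadsen}
The algebra $A$ has stable rank two, and $\delta(A)=\infty$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:sr1}, it suffices to prove the second statement. Suppose that $\delta(A)\leq n$, and choose $i$ with $2^{i-1}\geq3(n+1)$. Let $p,q\in A_i$ be the projections onto $V_0$ and onto one summand $L_{i-1}$ of $V_i$. Since $q$ is full, we have a cover $[p]\ll[p]\leq[q]+\ldots+[q]$. The functor $\Cu$ preserves inductive limits and $[p]$ is compact, so this cover has an $(n+1)$-colouring in some $\Cu(A_m)$ with $m\geq i$.

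In $A_m$, the ranges of $p$ and $q$ are $V_0\oplus F$ and a copy of $L_{i-1}\oplus F$, where
\[
F=\bigoplus_{l=i}^{m-1}L_l^{\oplus2^{l-i}}.
\]
Lemma~\ref{lma:witness} gives $b_{j,k},v_{j,k}\in pA_mp$ and $c_{j,k}\in qA_mp$ with $\sum v_{j,k}^*v_{j,k}=p/2$. Put
\[
v_k=\sum_jv_{j,k},\qquad N_k=\sum_jjb_{j,k},\qquad c_k=\sum_jc_{j,k}.
\]
Let $\xi$ be the unit section of $V_0$. The $F$-components of $v_k\xi$ and $N_k\xi$, together with $c_k\xi$, for $k=0,\ldots,n$, form a section of $(L_{i-1}\oplus F^{\oplus3})^{\oplus(n+1)}$. With $t_l$ the first Chern class of $L_l$, the Euler class of this bundle is
\[
t_{i-1}^{n+1}\prod_{l=i}^{m-1}t_l^{3(n+1)2^{l-i}}.
\]
It is nonzero, because the exponent of each $t_l$ is at most $2^l$. So the section vanishes at some point.

At that point, $\xi$ is an eigenvector of every $v_k$ and $N_k$, and $c_k\xi=0$ for all $k$. Since $\sum_kv_k^*v_k=p/2$, some $v_k\xi$ is a nonzero multiple of $\xi$. For this $k$, we can therefore write $\xi=\sum_j\xi_j$ with $b_{j,k}\xi_j=\xi_j$. As $N_k\xi=\sum_jj\xi_j$ is a multiple of $\xi$, exactly one $\xi_j$ is nonzero. Then $\|c_k\xi\|=\|c_{j,k}\xi\|=1$, a contradiction.
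\end{proof}

The inequality in the following question holds if $\delta(A)\in\{0,\infty\}$, by Theorem~\ref{thm:least}, and in the cases of Corollary~\ref{cor:sharp}. It also holds if $\delta(A)$ equals the nuclear dimension of $A$. Indeed, nuclear dimension satisfies (D1) and (D4) by \cite{WZ10}, so it dominates $d$ by the proof of Theorem~\ref{thm:least}.

\begin{qst}
\label{qst:final}
Does $d(A)\leq\max\{1,\delta(A)\}$ hold for every \ca{} $A$?
\end{qst}

A positive answer is equivalent to $\max\{1,\delta\}$ being a dimension theory. We do not know the answer even for algebras of finite nuclear dimension.

\end{document}
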